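# A short proof of generic simplicity and continuity for random products of quasi-periodic cocycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one short proof of all three theorems of Bezerra and Poletti on random products of quasi-periodic cocycles. If an explicit polynomial in finitely many values of two of the cocycles is nonzero, then all Lyapunov exponents are simple and continuous. Openness is then immediate, and density follows by interpolation. The proof uses only the theorems of Birkhoff and Oseledets, martingale convergence and the basic rules of Shannon entropy. It also removes the assumption, made in dimension $d>2$, that one cocycle is diagonal.

## 1. Introduction

### Setting

Let $\mathbb T=\mathbb R/\mathbb Z$. Fix $k\ge1$, angles $\theta_0,\dots,\theta_k\in\mathbb T$ with $\theta_0$ irrational, and a probability vector $\nu=(\nu_0,\dots,\nu_k)$ with positive entries. Let $\sigma$ be the shift. On $\Omega=\{0,\dots,k\}^{\mathbb Z}\times\mathbb T$, the map
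$$f(x,t)=(\sigma x,\ t+\theta_{x_0})$$
preserves $\mathbf P=\nu^{\mathbb Z}\times\mathrm{Leb}$ and is ergodic (see §3).

A tuple $A=(A_0,\dots,A_k)\in C^0(\mathbb T,GL_d(\mathbb R))^{k+1}$, with $d\ge2$, defines the cocycle $(x,t)\mapsto A_{x_0}(t)$ over $f$. Write $A^n(x,t)$, $n\in\mathbb Z$, for its iterates and $\lambda_1(A)\ge\dots\ge\lambda_d(A)$ for its Lyapunov exponents.

Call $A$ **good** if $\lambda_1(A)>\dots>\lambda_d(A)$ and every $\lambda_j$ is continuous at $A$ as a function on $C^0(\mathbb T,GL_d(\mathbb R))^{k+1}$. For $SL_2(\mathbb R)$-valued tuples, the first condition says that $\lambda_1(A)>0$.

### Previous results

Let $r\in[0,\infty]\cup\{\omega\}$. Bezerra and Poletti [BP] proved the following.

- **Theorem A.** The good tuples in $C^r(\mathbb T,SL_2(\mathbb R))^{k+1}$ contain a $C^0$-open, $C^r$-dense set.
- **Theorem B.** For a $C^0$-open, $C^r$-dense set of $\varphi\in C^r(\mathbb T,\mathbb R)^{k+1}$, the Schrödinger tuple $A_i=\begin{pmatrix}\varphi_i&-1\\1&0\end{pmatrix}$ is good.
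- **Theorem C.** Let $d>2$. Among the tuples in $C^r(\mathbb T,GL_d(\mathbb R))^{k+1}$ with $A_0$ diagonal, the good ones contain a $C^r$-dense set, which is $C^1$-open if $r\ge1$.

Their method is to make the single cocycle $(\theta_0,A_0)$ simple first, and then to twist its Oseledets spaces. For Theorems A and B, this uses Avila's density theorem [A], the Avila–Viana invariance principle [AV], and results of Poletti and Obata–Poletti on holonomy-invariant measures. For Theorem C, it uses the Poletti–Viana simplicity criterion [PV], Thom transversality and the stratification of real algebraic sets.

Cai, Duarte and Klein [CDK1] later developed a Furstenberg theory for these products. It gives criteria for positivity and continuity of the top exponent in terms of irreducibility, noncompactness and monodromy groups. Liu, Chen and Zheng [LCZ] extended the positivity criteria to varying laws. These criteria do not address simplicity of the full spectrum when $d>2$. I know of no proof of Theorems A–C other than the original. (The recent preprint [CDK2] concerns the same model; I did not have access to its full text.)

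### What is new

Given $N\ge1$, consider the words
$$w_n=0^n\,1\,0^{N-n},\qquad 0\le n\le N.$$
Each of them rotates the circle by the same angle $\tau=N\theta_0+\theta_1$. Let $B_n(t)=B_n^A(t)$ be the value of $A^{N+1}(x,t)$ when $x_0\dots x_N=w_n$. Writing $A_0^{(m)}$ for the iterates of $(\theta_0,A_0)$, we have
$$B_n(t)=A_0^{(N-n)}(t+n\theta_0+\theta_1)\;A_1(t+n\theta_0)\;A_0^{(n)}(t).\tag{1}$$

Now let $p_0,\dots,p_N$ be all the monomials of degree $2d-2$ in the entries of a $d\times d$ matrix. This fixes $N$; for example, $N=9$ when $d=2$. Put
$$\Delta(A)=\det\big(p_l(B_n(0))\big)_{0\le l,n\le N}.$$

**Theorem 1.** *Let $d\ge2$ and $r\in[0,\infty]\cup\{\omega\}$.*

*(a) If $\Delta(A)\neq0$, then $A$ is good.*

*(b) Let $G=SL_d(\mathbb R)$ or $GL_d(\mathbb R)$. Every $A\in C^r(\mathbb T,G)^{k+1}$ can be made to satisfy $\Delta\ne0$ by an arbitrarily $C^r$-small change of $A_1$ alone, within $C^r(\mathbb T,G)$.*

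*(c) The Schrödinger tuple is good for a $C^0$-open, $C^r$-dense set of $\varphi\in C^r(\mathbb T,\mathbb R)^{k+1}$.*

The set $\{\Delta\ne0\}$ is $C^0$-open. Hence (a) and (b) give Theorem A. They also give Theorem C, because $A_0$ is not changed. Part (c) is Theorem B.

The result is stronger than Theorem C: $A_0$ is arbitrary, and the set of good tuples obtained is $C^0$-open for every $r$. The proof never considers the exponents of $(\theta_0,A_0)$, and it uses none of the results of the papers cited above.

### Sources of the ideas

Comparing words with equal total rotation is the monodromy idea of [CDK1]. Opposite unipotents are used for Schrödinger cocycles in that line of work; see [LCZ].

In §3, Steps 1 and 2 follow Furstenberg and Kifer [FK, K]. Step 3 is a case of Ledrappier's invariance principle [L1]. We follow the usual entropy strategy (see [L2], and [Le] for the language of mutual information), but count dyadic cubes instead of differentiating measures. Step 5 is Furstenberg's lemma [F]. The principle that a multiple exponent forces algebraic relations goes back to [GR, GM]; see also [EM]. All these steps are proved below.

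The new point is that any failure of simplicity or continuity yields *one quadratic equation* for the finitely many matrices (1), in some exterior power.

## 2. Reduction to a quadratic equation

Real linear and quadratic forms on a real vector space $V$ are extended to $V_{\mathbb C}=V\otimes\mathbb C$ as polynomials, without complex conjugation.

**Proposition 2.** *Let $V$ be a Euclidean space, $M\in C^0(\mathbb T,GL(V))^{k+1}$ and $N\ge1$. Suppose that the top exponent of $M$ has multiplicity at least two, or that the top exponent is discontinuous at $M$. Then for almost every $t$ there are a nonzero $z\in V_{\mathbb C}$ and a nonzero real quadratic form $q$ on $V$ such that*
$$q\big(B^M_n(t)z\big)=0\qquad(0\le n\le N).\tag{2}$$
*Moreover, $q$ is either positive semidefinite or a product of two real linear forms.*

We prove this in §3. First we deduce the theorem.

**Proof of Theorem 1(a).** For $1\le j<d$, the top exponent of $\Lambda^jA$ is $\lambda_1+\dots+\lambda_j$, and it is simple exactly when $\lambda_j>\lambda_{j+1}$. The full sum $\lambda_1+\dots+\lambda_d=\sum_i\nu_i\int\log|\det A_i|\,dt$ is always continuous. So if $A$ is not good, Proposition 2 applies to $M=\Lambda^jA$ for some $1\le j<d$. For almost every $t$ we obtain a homogeneous polynomial of degree $2j$ on $d\times d$ matrices,
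$$P(g)=q\big((\Lambda^jg)z\big),$$
that vanishes at every $B_n(t)$.

This polynomial is not zero. Write $z=\sum z_\alpha e_\alpha$ in the standard basis of $\Lambda^j\mathbb C^d$, and fix a multi-index $\beta$ with $z_\beta\neq0$. For a multi-index $\alpha$, let $g_\alpha$ send $e_{\beta_1},\dots,e_{\beta_j}$ to $e_{\alpha_1},\dots,e_{\alpha_j}$ and the other basis vectors to $0$. Then $(\Lambda^jg_\alpha)z=z_\beta e_\alpha$. If $q$ is semidefinite, then $q(e_\alpha)>0$ for some $\alpha$, so $P(g_\alpha)\neq0$. If $q$ is a product of two linear forms, then $P$ is a product of two polynomials, each of which is nonzero at some $g_\alpha$.

Multiplying $P$ by any monomial of degree $2d-2-2j$ gives a nontrivial linear combination of $p_0,\dots,p_N$ that vanishes at every $B_n(t)$. Thus $\det(p_l(B_n(t)))=0$ for almost every $t$. By continuity this also holds at $t=0$. ∎

**Proof of Theorem 1(b).** The points $0,\theta_0,\dots,N\theta_0$ are distinct. So there are real trigonometric polynomials $\chi_n$ with $\chi_n(m\theta_0)=\delta_{nm}$ for $0\le n,m\le N$. Replace $A_1(t)$ by
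$$A_1(t)\exp\Big(\sum_{n=0}^N\chi_n(t)X_n\Big),\qquad \operatorname{tr}X_n=0,\quad\|X_n\|<\varepsilon .$$
This map is $G$-valued and tends to $A_1$ in $C^r$ as $\varepsilon\to0$, also when $r=\omega$. By (1), $B_n(0)$ becomes $U_ne^{X_n}U_n'$, where $U_n$ and $U_n'$ are fixed invertible matrices.

Fix $n$, and let $X$ range over the traceless matrices of norm less than $\varepsilon$. The positive multiples of the matrices $U_ne^XU_n'$ form a set with nonempty interior. So no nonzero homogeneous polynomial vanishes on all the $U_ne^XU_n'$, which means that the vectors $\big(p_l(U_ne^XU_n')\big)_l$ span $\mathbb R^{N+1}$. We can therefore choose $X_0,X_1,\dots,X_N$ in turn so that each column of the determinant lies outside the span of the previous ones. ∎

**Proof of Theorem 1(c).** Here $d=2$. With $[X,Y]=XY-YX$, put
$$R_\varphi(t)=\prod\det\big[B_a(t)^{-1}B_b(t),\ B_c(t)^{-1}B_e(t)\big],$$
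where the product is over $a<b$ in $\{0,2,4\}$ and $c<e$ in $\{1,3,5\}$.

Suppose the tuple is not good. As in (a), equation (2) holds with $M=A$ for almost every $t$. A nonzero quadratic form on $\mathbb C^2$ vanishes on at most two lines. So two of $B_0z,B_2z,B_4z$ are proportional, and so are two of $B_1z,B_3z,B_5z$. Then $z$ is a common eigenvector of the two matrices in one of the brackets, and that bracket kills $z$. Hence $R_\varphi=0$ almost everywhere, and by continuity everywhere. Thus the $C^0$-open set $\{\varphi:R_\varphi(0)\ne0\}$ gives only good tuples.

For density, take $\psi$ with $\psi_1=\sum_n n\chi_n$ and all other components zero. With $J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$, formula (1) gives
$$B_n(0)=J^{N+1}\begin{pmatrix}1&0\\-n&1\end{pmatrix}\ \ (n\text{ even}),\qquad B_n(0)=J^{N+1}\begin{pmatrix}1&n\\0&1\end{pmatrix}\ \ (n\text{ odd}).$$
Every bracket is then a nonzero multiple of $\operatorname{diag}(1,-1)$, so $R_\psi(0)\ne0$.

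Since $\det B_n=1$, the number $R_\varphi(0)$ is a polynomial in finitely many values of $\varphi_0$ and $\varphi_1$. So for any $\varphi$, the function $\varepsilon\mapsto R_{\varphi+\varepsilon(\psi-\varphi)}(0)$ is a polynomial. It is nonzero at $\varepsilon=1$, hence at all sufficiently small $\varepsilon\neq0$. ∎

## 3. Proof of Proposition 2

### Preliminaries

Write $\omega=(x,t)$. Call $x^-=(x_i)_{i<0}$ the past and $x^+=(x_i)_{i\ge0}$ the future.

**Ergodicity.** Take a continuous function of $t$ and finitely many symbols. Its forward Birkhoff limit depends only on $(x^+,t)$, and its backward limit only on $(x^-,t)$. The two agree almost everywhere, so they depend only on $t$. This function of $t$ is invariant under rotation by $\theta_0$, hence constant. Such functions are dense in $L^1(\mathbf P)$, so $f$ is ergodic.

**Oseledets' theorem.** Let $\lambda=\lambda(M)$ be the top exponent. For every $\omega$ define
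$$S(x^+,t)=\Big\{v:\limsup_{n\to\infty}\tfrac1n\log|M^n(\omega)v|<\lambda\Big\},$$
$$E(x^-,t)=\Big\{v:\limsup_{n\to\infty}\tfrac1n\log|M^{-n}(\omega)v|\le-\lambda\Big\}.$$
These subspaces are invariant under the cocycle and depend only on the variables shown. Oseledets' theorem (see [V, Ch. 4]) gives the following almost surely.

- **(O1)** $V=E\oplus S$, and $s=\dim E$ is the multiplicity of $\lambda$. For every $v\notin S$, we have $\frac1n\log|M^n(\omega)v|\to\lambda$.
- **(O2)** This convergence is uniform over unit vectors in $E$, and $\frac1n\log\sin\angle(E,S)(f^n\omega)\to0$.

**Stationary measures.** We represent points of the projective space $\mathbb PV$ by unit vectors. Let $F_i(t,v)=(t+\theta_i,M_i(t)v)$ act on $\mathbb T\times\mathbb PV$. Call a probability $\eta$ on this space *stationary* if it projects to $\mathrm{Leb}$ and $\eta=\sum_i\nu_i(F_i)_*\eta$.

By Kolmogorov's extension theorem, such an $\eta$ defines a stationary process $(x_n,t_n,v_n)_{n\in\mathbb Z}$ with the following properties. The $x_n$ are independent with law $\nu$. Each $(t_n,v_n)$ has law $\eta$, and $(t_{n+1},v_{n+1})=F_{x_n}(t_n,v_n)$. Finally,
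$$x^+\text{ is independent of }(x^-,t_0,v_0).\tag{3}$$
For each $n\ge0$, the point $t_{-n}$ is uniform and independent of $(x_i)_{i\ge-n}$, and hence so is $t_0$. Therefore $\omega=(x,t_0)$ has law $\mathbf P$.

### Step 1. We may assume that $v_0\notin S$ almost surely, for every stationary $\eta$

Suppose that $v_0\in S$ with positive probability for some $\eta$. We show that (2) follows. Put
$$h(t,v)=\nu^{\mathbb N}\{x^+:v\in S(x^+,t)\},\qquad K(t)=\{v\in V:h(t,v)=1\}.$$
Each $K(t)$ is a subspace, and it is proper for almost every $t$ by (O1). Invariance of $S$ gives $h=\sum_i\nu_i\,h\circ F_i$. Hence
$$M_i(t)K(t)\subset K(t+\theta_i)\qquad\text{for all }i,t.\tag{4}$$

By (3) and martingale convergence, almost surely
$$h(t_n,v_n)=\Pr(v_0\in S\mid t_0,v_0,x_0,\dots,x_{n-1})\longrightarrow\mathbf 1_{\{v_0\in S\}}.$$
The law of $h(t_n,v_n)$ does not depend on $n$, so $\eta\{h=1\}=\Pr(v_0\in S)>0$.

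The set $\{t:K(t)\ne0\}$ is the projection of the Borel set $\{h=1\}\subset\mathbb T\times\mathbb PV$. So it is Lebesgue measurable and has positive measure. By (4), rotation by $\theta_0$ maps it into itself, so it has full measure.

For almost every $t$ we can thus choose a nonzero $z\in K(t)$ and a nonzero linear form $\ell$ vanishing on $K(t+\tau)$. By (4), equation (2) holds with $q=\ell^2$.

From now on we make the assumption in the heading of this step.

### Step 2. The top exponent is continuous at $M$, and $v_0\in E$

Put
$$\Phi(M,\eta)=\sum_i\nu_i\int\log|M_i(t)v|\,d\eta(t,v).$$
This is jointly continuous in $M$ (uniform topology) and $\eta$ (weak topology).

Let $\eta$ be stationary. The quantities
$$\tfrac1n\log|M^n(\omega)v_0|\qquad\text{and}\qquad-\tfrac1n\log|M^{-n}(\omega)v_0|$$
are the forward and backward Birkhoff averages of the bounded stationary sequence $\log|M_{x_i}(t_i)v_i|$. So they have the same limit almost surely, and its mean is $\Phi(M,\eta)$. Since $v_0\notin S$, that limit is $\lambda$. Therefore
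$$\Phi(M,\eta)=\lambda(M)\qquad\text{and}\qquad v_0\in E\ \text{ almost surely}.\tag{5}$$

Next, *every* tuple $M'$ has a stationary measure $\eta'$ with $\Phi(M',\eta')=\lambda(M')$. Indeed, by (O1) and Fubini there is a fixed unit vector $v$ that almost surely grows at rate $\lambda(M')$. Let $\eta_n$ be the average of the laws at times $0,\dots,n-1$ of the chain defined by $M'$ and started from $\mathrm{Leb}\times\delta_v$. By bounded convergence,
$$\Phi(M',\eta_n)=\tfrac1n\,\mathbf E\log|(M')^n(\omega)v|\longrightarrow\lambda(M').$$
Any weak limit point of $(\eta_n)$ is stationary and serves as $\eta'$.

Now let $M'\to M$ along a sequence. Every weak limit point $\eta$ of the measures $\eta'$ is stationary for $M$. By (5), every limit point of $\lambda(M')=\Phi(M',\eta')$ equals $\lambda(M)$. This proves continuity at $M$.

By the hypothesis of the proposition, we must therefore have $s\ge2$. Fix a stationary $\eta$ and its process.

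### Step 3. Modulo $S$, the conditional law of $v_0$ does not depend on the past

Let $y_n=((x_i)_{i\ge n},t_n)$. For almost every $y=(x^+,t)$, choose measurably a linear map $\pi(y):V\to\mathbb R^s$ that has kernel $S(y)$ and is isometric on $S(y)^\perp$. Put
$$u_n=\pi(y_n)v_n\in\mathbb P\mathbb R^s.$$
(For Theorems A and B we have $E=V=\mathbb R^2$ and $S=0$ here, so one can take $\pi=\mathrm{Id}$ and $u_n=v_n$.)

Since $S$ is invariant, $\pi(y_n)M^n(\omega)=C_n\pi(y_0)$ for an invertible matrix $C_n$ that depends only on $y_0$. Thus $u_n=C_nu_0$. Let $\kappa_n=\|C_n\|\,\|C_n^{-1}\|$. By (O2), $\frac1n\log\kappa_n\to0$ almost surely. These variables are uniformly bounded, because $\|C_n^{\pm1}\|\le\|M^n(\omega)^{\pm1}\|$. So
$$\mathbf E\log\kappa_n=o(n).\tag{6}$$

**Claim.** *The conditional law of $u_0$ given $\omega$ is a function $\mu^+(y_0)$ of $y_0$ alone.*

Let $H$ denote conditional Shannon entropy. For a finite-valued random variable $W$, put
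$$I(W;U\mid Y)=H(W\mid Y)-H(W\mid U,Y)\ge0.$$
We use the chain rule and three standard facts:

- $I=0$ exactly when $W$ and $U$ are conditionally independent given $Y$.
- $I$ is symmetric in $W$ and $U$ when both are finite-valued.
- $I(W;U_m\mid Y)\to I(W;U\mid Y)$ when the σ-algebras generated by the $U_m$ increase to the one generated by $U$. This is martingale convergence.

*Proof of the claim.* Let $W_n=(x_0,\dots,x_{n-1})$ and $I_n=I(W_n;u_n\mid y_n)$. For $0\le i\le n$, the variables $(x_i,\dots,x_{n-1},y_n)$ and $y_i$ determine each other. Given $y_i$, so do $u_n$ and $u_i$. The chain rule and stationarity therefore give
$$I_n=\sum_{i=1}^{n}I(x_{i-1};u_i\mid y_i)=nI_1.\tag{7}$$

To bound $I_n$, embed $\mathbb P\mathbb R^s$ in $\mathbb R^{s^2}$ by sending a line to the orthogonal projection onto it. The distance between two lines is then $\sqrt2$ times the sine of their angle, so $C_n^{-1}$ acts with Lipschitz constant at most $\kappa_n^2$.

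Let $[u]_m$ be the dyadic cube of side $2^{-m}$ containing $u$. Given $y_0$ and $[u_n]_m$, the point $u_0=C_n^{-1}u_n$ lies in a set of diameter at most $s\kappa_n^22^{-m}$. This leaves at most $(s\kappa_n^2+2)^{s^2}$ possible values of $[u_0]_m$. Using stationarity in the second line, we get
$$\begin{aligned}
I(W_n;[u_n]_m\mid y_n)&=H([u_n]_m\mid y_n)-H([u_n]_m\mid y_0)\\
&=H([u_0]_m\mid y_0)-H([u_n]_m\mid y_0)\\
&\le H([u_0]_m\mid[u_n]_m,\,y_0)\\
&\le s^2\,\mathbf E\log(s\kappa_n^2+2).
\end{aligned}$$
The bound does not depend on $m$. Letting $m\to\infty$ and using (6) gives $I_n=o(n)$. By (7), $I_n=0$ for all $n$.

Shifting time by $n$, we find that $u_0$ and $(x_{-n},\dots,x_{-1})$ are conditionally independent given $y_0$, for every $n$. Hence so are $u_0$ and $x^-$. Since $\omega=(x^-,y_0)$, the claim follows. ∎

### Step 4. Exchanging the words

By (3), the conditional law of $v_0$ given $\omega=(x,t)$ is a function $\mu^-(x^-,t)$ of $(x^-,t)$ alone. By (5), it is carried by $\mathbb PE(x^-,t)$. By (O1) and the invariance of $E$, the map
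$$L(\omega)=\pi(y_{N+1})\,M^{N+1}(\omega)\big|_{E(x^-,t)}$$
is almost surely an isomorphism from $E(x^-,t)$ onto $\mathbb R^s$. It sends $v_0$ to $u_{N+1}$. Conditioning on $\omega$ is the same as conditioning on $f^{N+1}\omega$, so Step 3 gives
$$L(\omega)_*\,\mu^-(x^-,t)=\mu^+(y_{N+1})\qquad\text{almost surely}.\tag{8}$$

Each word $w_n$ has positive probability. By Fubini, for almost every $t$ we can fix a past $x^-$ and a tail $(x_i)_{i>N}$ such that, for *each* choice $x_0\dots x_N=w_n$, the map $L$ is an isomorphism and (8) holds.

All these choices give the same $y_{N+1}=((x_i)_{i>N},\,t+\tau)$. So they give the same $E$, $\pi$, $\mu^-$ and $\mu^+$. Thus the isomorphisms
$$L_n=\pi\,B^M_n(t)\big|_E\qquad(0\le n\le N)$$
all send $\mu^-$ to $\mu^+$. In particular, every $L_nL_0^{-1}$ preserves $\mu^+$.

### Step 5. An invariant measure gives a quadratic equation

Let $\Gamma$ be the closed group of real $s\times s$ matrices of determinant $\pm1$ that preserve $\mu^+$. We find a nonzero $\zeta\in\mathbb C^s$ and a real quadratic form $Q$ on $\mathbb R^s$ such that
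$$Q(\gamma\zeta)=0\qquad\text{for all }\gamma\in\Gamma.\tag{9}$$

*If $\Gamma$ is bounded,* it is compact and preserves a positive definite form $Q$. Since $s\ge2$, there is a nonzero complex $\zeta$ with $Q(\zeta)=0$. Then (9) holds.

*If $\Gamma$ is unbounded,* choose $\gamma_m\in\Gamma$ with $\|\gamma_m\|\to\infty$ and $\gamma_m/\|\gamma_m\|\to T$. The matrix $T$ is nonzero and singular. After passing to a subsequence, the subspaces $\gamma_m(\ker T)$ converge to a proper subspace $Z$. Let $D=\mathbb P(\operatorname{im}T)\cup\mathbb PZ$. For every line $u$, whether or not it lies in $\ker T$, we have $\operatorname{dist}(\gamma_mu,D)\to0$. Hence
$$\int\operatorname{dist}(u,D)\,d\mu^+(u)=\int\operatorname{dist}(\gamma_mu,D)\,d\mu^+(u)\longrightarrow0,$$
so $\operatorname{supp}\mu^+\subset D$. Let $Q$ be the product of two nonzero linear forms, one vanishing on $\operatorname{im}T$ and the other on $Z$. Let $\zeta$ represent a point of $\operatorname{supp}\mu^+$. The support is $\Gamma$-invariant, so (9) holds.

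Finally, put $q=Q\circ\pi$ and $z=L_0^{-1}\zeta\in E_{\mathbb C}\setminus\{0\}$. Since $\pi$ is onto, $q$ is nonzero. It is positive semidefinite or a product of two linear forms. Each $L_nL_0^{-1}$ is a scalar multiple of an element of $\Gamma$, so
$$q\big(B_n^M(t)z\big)=Q(L_nL_0^{-1}\zeta)=0\qquad(0\le n\le N).$$
This is (2). Proposition 2 is proved, and with it Theorem 1. ∎
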